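# Exact polynomial-time sampling of the ground-state magnetization of $d$-dimensional $p$-body Ising models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an algorithm that counts the ground states of disordered $p$-body Ising models and samples them exactly uniformly. With high probability over the couplings, it is correct and runs in polynomial time in explicit ranges of the fraction $q$ of negative couplings. These are $q\le0.03$ for the two-dimensional three-spin model, $q\le0.045$ for the three-dimensional Edwards-Anderson model, and $q\le\frac12-\frac32\sqrt{(\ln d)/d}$ for the Edwards-Anderson model in large dimension $d$. The proof uses contour bounds derived from exactly solved pure models. These also give the zero-temperature bounds $q_c\ge0.031$ for the three-spin model and $q_c\ge0.058$ in three dimensions.

## I. Introduction

The zero-temperature state of a spin glass with $\pm J$ couplings is the uniform distribution on a highly degenerate set of ground states. An optimization algorithm need not reproduce this distribution, and its bias can distort measured observables [1,2].

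Thomas and Katzgraber [3] gave numerical evidence that a genetic algorithm samples the ground states of $p$-body models nearly uniformly. They used it to estimate the end of the ferromagnetic phase, finding $q_c=0.1072(1)$ for the three-spin model and $q_c=0.2253(7)$ for the three-dimensional Edwards-Anderson model. Their method has no guarantee of optimality or fairness. In tests where the degeneracy exceeded the population size, the probabilities of individual ground states differed by factors of up to about eight.

Planar two-body models can be sampled exactly in polynomial time [4,5]. Both models of Ref. [3], however, are NP-hard in the worst case [6,7], and a transfer matrix costs $\exp[O(L^{d-1})]$ at linear size $L$. Other approaches correct the bias by Monte Carlo methods [8,9]. The closest average-case theorem that we know is due to Gibney, Huffstutler and Kaka [10]. In the language of color codes, they find one ground state of the $N$-spin three-spin model in time $N^{1+o(1)}$ when $q=o(1/\log^2N)$. At constant $q$ they obtain an approximate one.

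Here we solve the full sampling problem exactly at constant $q$. The algorithm also returns the exact degeneracy and the exact magnetization moments of a sample. In large dimension it covers all but a vanishing part of the interval $0\le q\le1/2$. Table I summarizes the results for the two models of Ref. [3].

**Table I.** The earlier bounds follow from the standard contour count in the form given in Ref. [11]. We know of no better published bounds for ground states.

| Model | Exact sampling (this work) | Earlier bound on $q_c$ | New bound on $q_c$ | Estimate [3] |
|---|---|---|---|---|
| Three-spin, $d=2$ | $q\le0.03$ | $\ge0.0101$ | $\ge0.031$ | $0.1072(1)$ |
| Edwards-Anderson, $d=3$ | $q\le0.045$ | $\ge0.0285$ | $\ge0.058$ | $0.2253(7)$ |

In two and three dimensions our guarantees stop well short of the transition, and we do not sharpen its numerical location. The algorithm takes the couplings as input, as in Ref. [3], whereas Ref. [10] uses only the frustration pattern. The degree of the polynomial is not optimized, and we report no simulations.

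Section II describes the algorithm and a general criterion for its success. We verify the criterion for the three-spin model in Sec. III and for the Edwards-Anderson model in Sec. IV.

## II. Method

Consider
$$\mathcal H=-\sum_t\eta_t\prod_{i\in t}S_i ,$$
where the *terms* $t$ form a translation-invariant, finite-range family of $p$-element subsets of $\mathbb Z^d$. Independently for each term, $\eta_t=-1$ with probability $q<1/2$ and $\eta_t=1$ otherwise. The $N$ spins fill a torus (periodic boundaries) or a box surrounded by up spins (fixed boundaries), with sides of order $L$. Constants $C,c>0$ do not depend on $N$.

*Circuits:* Identify a configuration with its set $A$ of down spins, and add sets modulo 2. Let $\partial A$ be the set of terms that contain an odd number of sites of $A$. Then
$$\mathcal H(A)=\mathcal H(\emptyset)+2\Delta(\partial A),\qquad \Delta(G)=\sum_{t\in G}\eta_t .$$
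The global symmetries are the elements of $\ker\partial$.

Fix a translation-invariant, finite-range family of *checks*. These are sets of terms whose spin products multiply to 1 identically. A *cycle* is a set of terms that meets every check evenly, so every $\partial A$ is a cycle. We assume that on the infinite lattice every finite cycle $\gamma$ equals $\partial A(\gamma)$ for a finite set $A(\gamma)$.

An extreme point of a finite set $A$ lies in a term of $\partial A$ that points away from $A$. Hence $A(\gamma)$ is unique and lies in the convex hull of the terms of $\gamma$. It also lies inside a box whenever all terms of $\gamma$ meet that box.

A *circuit* is a minimal nonempty finite cycle. Every finite cycle is a disjoint union of circuits. A circuit with $n=|\gamma|$ terms is connected through checks and so has diameter $O(n)$. In particular, torus circuits with $n\le cL$ are copies of circuits of the infinite lattice.

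Suppose checks have at most $\omega$ terms. All circuits of size $n$ through a given term are found by repeatedly adding a term from the first violated check. There are at most $(\omega-1)^{n-1}$ of them [11].

Call $\gamma$ *active* if $\Delta(\gamma)\le0$, as in the Peierls arguments of Refs. [11,12], and let $\pi(\gamma)$ be the probability of this event. It increases with $q$. Summing the binomial tail and using $\binom nj\le2^n\sqrt{2/(\pi n)}$ gives
$$\pi(\gamma)\le x^n\min\Big(1,\frac{\kappa}{\sqrt n}\Big),\qquad x=2\sqrt{q(1-q)},\qquad \kappa=\sqrt{\frac2\pi}\,\frac{1-q}{1-2q}. \tag{1}$$

*Criterion:* Write $\sum'$ for a sum over circuits of the infinite lattice, one from each translation class. The first condition is
$${\sum}'\,n\,y^n\le B<\infty\quad\text{for some }y>x. \tag{P}$$
We put $\theta=x/y$. For periodic boundaries, (P) also requires some $y'>x$ for which the sum of $y'^{\,n}$ over torus circuits through a term is bounded uniformly in $L$.

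The second condition controls overlaps. Choose a norm in which every term has diameter at most 1. To each circuit assign, covariantly under translations,

- a size $D\ge\operatorname{diam}A(\gamma)$, with $D=O(n)$;
- a ball containing $A(\gamma)$, with center $o$ and radius $r=O(n)$.

The *halo* of $\gamma$ is the closed ball with center $o$ and radius $h=r+D+3/2$. Let $K(\gamma,\gamma')$ be the number of translates of $\gamma'$ for which
$$|h-h'|<\|o-o'\|\le h+h' . \tag{2}$$
The condition is
$$\Lambda^2\equiv{\sum_\gamma}'\,{\sum_{\gamma'}}'\,\pi(\gamma)\pi(\gamma')K(\gamma,\gamma')^2<1. \tag{3}$$

**Theorem 1.** *Assume (P) and (3), and fix $\alpha>0$. With probability $1-O(N^{-\alpha})$ over the couplings, the algorithm below runs in time polynomial in $N$ and draws independent, exactly uniform ground states. It also computes exactly the ground-state energy, the degeneracy, and the ground-state average of any prescribed product of spins.*

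In particular, it computes the moments $\langle M^2\rangle$ and $\langle M^4\rangle$ of $M=N^{-1}\sum_iS_i$ that enter the Binder ratio.

*Algorithm:* Put $\ell=\lceil C_1\ln N\rceil$, $k=\lceil C_2\ln\ell\rceil$ and $b=\lfloor\ell^{1/d}\rfloor$, where $C_1$ and $C_2$ are large constants. A circuit is *small* if $n\le k$ and *large* otherwise.

1. List the active circuits of the sample with $n\le\ell$. Group them into *clusters* by joining circuits that share a term.

2. Process each cluster as follows.

   (a) Group its small circuits into *subclusters* in the same way. Each subcluster with at most $\ell$ terms is a *block*. Let $Y$ be the set of terms in the remaining subclusters.

   (b) Lay a cubic grid of mesh $b$ over these remaining subclusters. Their circuits that lie within a given cell form a further block, and their other circuits are *cut*. Shift the grid to minimize the size of the union $X$ of the cut circuits.

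   (c) Let $V_j$ be the span of the circuits in block $j$, and let $V=\bigoplus_jV_j$. Form every sum $g$ of a family of disjoint large circuits and an element of the span of the cut circuits. By Gaussian elimination, keep one $g$ from each coset of $V$ that occurs.

   (d) The blocks have disjoint supports, so on $g+V$ the function $\Delta$ is a constant plus one contribution from each $V_j$. Enumerate each $V_j$ to find its minimizers. This gives the minimum and the number of minimizers in each coset. Retain the cosets with the lowest minimum.

3. In each cluster, choose a retained coset with probability proportional to its number of minimizers. Then choose a uniform minimizer in each block.

4. Add the corresponding spin flips and apply a uniformly random global symmetry.

The shifted grid is the device of Hochbaum and Maass [13]. Working with cosets prevents a ground state with several circuit decompositions from being counted more than once.

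*Ground states:* The first lemma needs only (P).

**Lemma 1.** *Assume (P). With probability $1-O(N^{-\alpha})$, no active circuit has more than $\ell$ terms. On this event, for every ground state $A$, every decomposition of $\partial A$ into disjoint circuits consists of active circuits.*

*Moreover, with probability tending to 1, every ground state has at most $[\delta+o(1)]N$ down spins after a global symmetry, where*
$$\delta={\sum}'\,\pi(\gamma)\,|A(\gamma)| .$$

*Proof.* By (1) and (P), the expected number of active circuits with $n>\ell$ is at most $CNe^{-c\ell}$. This gives the first claim for large $C_1$.

Decompose $\partial A$. A circuit with $n\le\ell$ can be removed by flipping $A(\gamma)$. This changes the energy by $-2\Delta(\gamma)$, so the circuit is active. The union of the remaining circuits is also in the image of $\partial$, so it too has $\Delta\le0$. If it were nonempty, it would contain an active circuit with $n>\ell$.

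Up to a global symmetry, all down spins therefore lie in the union of the sets $A(\gamma)$ over active circuits. Circuits with $n\le n_0$ cover a fraction at most $\delta+o(1)$ of the sites, by the law of large numbers for variables with finite-range dependence. The expected fraction covered by the others tends to zero as $n_0\to\infty$, uniformly in $N$. Markov's inequality completes the proof. ∎

*Clusters:* Overlapping circuits are not independent. We handle this by combining a Vitali covering argument with a branching bound of the kind used in continuum percolation [14].

**Lemma 2.** *Assume (P) and (3). On the infinite lattice, a chain of overlapping active circuits joins a given term to a term at distance at least $R$ with probability at most $Ce^{-cR}$.*

*Proof.* Scan the circuits of the chain in order of decreasing $D$. Keep each one that is disjoint from those already kept. Every circuit $\gamma'$ of the chain then overlaps or equals a kept circuit $\gamma$ with $D'\le D$.

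The flipped sets of overlapping circuits are within distance 1. Hence the halo of $\gamma$ contains the $\frac12$-neighborhood of $A(\gamma')$. It follows that some sequence of intersecting halos of kept circuits joins the two terms.

Take a shortest such sequence, $\gamma_1,\dots,\gamma_m$. No halo in it contains a neighboring halo, because the smaller one could be deleted. Thus consecutive members satisfy (2). Also $2\sum_ih_i\ge R$. The circuits are disjoint, so they are all active with probability $\prod_i\pi(\gamma_i)$.

For $s>0$ put $\pi_s=\pi e^{2sh}$. Let $T_s$ be the matrix $\sqrt{\pi_s(\gamma)}\,K(\gamma,\gamma')\sqrt{\pi_s(\gamma')}$ on translation classes. The first circuit has at most $Ch_1^d$ positions, so the probability in question is at most
$$Ce^{-sR}\sum_{m\ge1}\big\langle h^d\sqrt{\pi_s},\,T_s^{m-1}\sqrt{\pi_s}\big\rangle .$$
We have $h=O(n)$ and $K\le C(h+h')^d$. By (P), both vectors are square summable for small $s$. By dominated convergence, the Hilbert-Schmidt norm of $T_s$ tends to $\Lambda<1$ as $s\to0$. The series therefore converges for some $s>0$. ∎

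*Proof of Theorem 1.* We first prove correctness on the event of Lemma 1. Let $U_{\mathcal C}$ be the span of the circuits in cluster $\mathcal C$. These spaces have disjoint supports, so $\Delta$ is additive on their direct sum $U$. The space $U$ lies in the image of $\partial$ and contains $\partial A$ for every ground state. Ground states modulo global symmetries thus correspond bijectively to choices of one minimizer of $\Delta$ in each $U_{\mathcal C}$.

By Lemma 1, each such minimizer is a disjoint union of active circuits of $\mathcal C$. It therefore lies in a coset listed in step 2(c). These cosets are disjoint and contained in $U_{\mathcal C}$. Consequently the energy and the count are exact, and steps 3 and 4 are uniform.

A product of spins is multiplicative under addition of spin flips. Its sum over minimizers factorizes over clusters, and within each coset it factorizes over blocks. Its average over global symmetries is 0 or 1. The same enumeration therefore gives its ground-state average.

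We turn to the running time. Step 1 costs $N^{O(1)}e^{O(\ell)}$. By Lemma 2, every cluster has diameter at most $\ell$ with probability $1-O(N^{-\alpha})$. This also holds on the torus, because a chain stopped at distance $\ell$ occupies a region of diameter $O(\ell)\ll L$. It remains to control two quantities in every ball of radius $\ell$.

(i) *Families of large circuits.* Disjoint circuits are independent. The expected number of families of disjoint, large, active circuits in the ball is therefore at most
$$\prod_\gamma[1+\pi(\gamma)]\le\exp(C\ell^d\theta^k)\le2$$
for large $C_2$. By Markov's inequality and a union bound, every ball has at most $N^{\alpha+1}$ families, with probability $1-O(N^{-\alpha})$. A subset of such a family is again a family, so backtracking lists them in polynomial time.

(ii) *The set $Y$.* Since $k^d=o(\ell)$, each term of $Y$ is joined to distance $k$ by small active circuits. This event depends only on couplings within distance $O(k)$ of the term. By Lemma 2, its probability is at most $\ell^{-2d}$ for large $C_2$.

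If the ball contains more than $C\ell k^d$ such terms, then $\ell$ of them are far enough apart to be independent. This has probability at most $(C\ell^{-d})^\ell=O(N^{-\alpha-1})$. We may thus assume that $|Y|\le C\ell k^d$ in every cluster.

Every term of $X$ lies within $O(k)$ of a cell wall. Averaging over grid shifts gives
$$|X|\le C|Y|k/b=o(\ell).$$
Each block has $O(\ell)$ terms. All enumerations in step 2 therefore have polynomial size. ∎

The count $(\omega-1)^{n-1}$ verifies (P) and (3) at sufficiently small constant $q$ for every model of this section. The explicit ranges require better counts, which we derive next.

## III. Three-spin Ising model

### A. Model

The terms are the elementary triangles of the triangular lattice. The six triangles around a site form a check.

Encode finite sets as Laurent polynomials over $\mathbb F_2$. Then $\partial A=(f_1A,f_2A)$, with $f_1=1+X_1+X_2$ and $f_2=X_1+X_2+X_1X_2$. Cycles are the pairs $(G_1,G_2)$ with $f_2G_1=f_1G_2$. Since $f_1$ and $f_2$ are coprime, every finite cycle has the form $\partial A$, as required.

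We take the torus to be tripartite. There are then four global symmetries: the identity and the flips of two of the three sublattices. Following Ref. [3], let $M_R$ be the largest magnetization among the four images of a configuration.

We use the exact solution of the pure model by Baxter and Wu [15]. At inverse temperature $\beta$, with $\tau=\sinh2\beta$, it gives $Z^{1/N}\to(6\zeta\tau)^{1/2}$, where $\zeta\ge1$ solves
$$\frac{(\zeta-1)^3(1+3\zeta)}{\zeta^3}=\frac{2(1-\tau)^4}{\tau(1+\tau^2)} .$$
Differentiating in $\beta$ gives the fraction $u$ of unsatisfied triangles for $\tau>1$:
$$1-2u=\frac{\sqrt{1+\tau^2}}{2}\left[\frac1\tau+\frac{(\zeta-1)(1+3\zeta)(\tau+1)^3}{3(\zeta+1)^2\,\tau(\tau-1)(1+\tau^2)}\right].$$
We choose $w=e^{-2\beta}=0.38$. Then $\tau\approx1.12579$ and $\zeta\approx1.03763$, so that
$$u\approx0.02567<0.0257,\qquad w(1-u)^3>0.351. \tag{4}$$

### B. Sampling results

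The idea is to bound from below the probability that a given circuit appears in the pure model. These probabilities sum to at most the density of unsatisfied terms, which limits the number of circuits.

**Lemma 3.** *Condition (P), including its torus part, holds with $y=0.351$ and $B=0.052$ whenever $x<0.351$.*

*Proof.* Let $\mu$ give each cycle $G$ of the torus a probability proportional to $w^{|G|}$. The cycles form a space of dimension $N+2$, made of 16 cosets of the image of $\partial$. By the high-temperature expansion, no coset has more weight than the image itself. The free energy is therefore that of the pure model. By symmetry and convexity, $u_L\equiv\mu(t\in G)$ tends to $u$.

In coordinates given by a basis of the cycle space, $\mu$ is a ferromagnetic Ising measure. The Griffiths-Kelly-Sherman (GKS) inequality [16] says that polynomials in the spins with nonnegative coefficients are positively correlated. For any set $T$ of terms it gives
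$$\mu(G\cap T=\emptyset)\ge(1-u_L)^{|T|}. \tag{5}$$

Divide $G$ into *pieces* as follows. At each site, link all triangles of $G$ that contain it, with one exception: if they form the cyclic pattern $110110$, link only the two adjacent pairs. The pieces are the connected classes. Each piece is a cycle.

Let $\gamma$ be a circuit, and let $F$ be the set of triangles outside $\gamma$ that share an edge with it. Suppose that $G$ avoids $\gamma\cup F$. At a site where $\gamma$ has pattern $110000$, parity leaves only $110000$ and $110110$ for $G+\gamma$. At every other site touched by $\gamma$, parity forces $G$ to be absent. Thus $\gamma$ is a union of pieces of $G+\gamma$, and by minimality it is a single piece.

We now count the independent constraints in $G\cap(\gamma\cup F)=\emptyset$. Share each triangle of $F$ equally among the endpoints of the edges that it has in common with $\gamma$. The amount that a site receives is bounded as follows.

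| Pattern of $\gamma$ | $110000$ | $101000$ | $100100$ | four or six triangles |
|---|---|---|---|---|
| Share at most | $1$ | $4/3$ | $2$ | $1$ |

At a site with pattern $100100$, the entire check lies in $\gamma\cup F$, which makes one constraint redundant. These checks are linearly independent unless they include two whole sublattices. The circuit touches at most $3n/2$ sites, so the number of independent constraints is at most
$$n+\tfrac43\cdot\tfrac32n=3n .$$
In the exceptional case $3n\ge4N/3\ge N+2$, and the same bound holds trivially.

Apply (5) to a basis of the constraints. The injective map $G\mapsto G+\gamma$ multiplies weights by $w^n$, so
$$\mu(\gamma\text{ is a piece})\ge w^n(1-u_L)^{3n}.$$
A triangle belongs to at most one piece. Therefore
$$\sum_{\gamma\ni t}\big[w(1-u_L)^3\big]^n\le u_L .$$
Together with (4), this proves the torus part of (P). Letting $L\to\infty$ and summing over the two triangles of a unit cell gives $\sum' n\,y^n\le2u<0.052$. ∎

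**Theorem 2.** *The conclusions of Theorem 1 hold for the three-spin model with $q\le0.03$, for periodic or fixed boundaries.*

*Proof.* Use integer coordinates $\xi_1+\xi_2+\xi_3=0$ and the norm $\max_i|\xi_i|$, which is the graph distance. Let $D$ be the diameter of $A=A(\gamma)$.

By minimality, $A$ is connected. It therefore occupies $D+1$ consecutive lattice lines in some direction and meets $D+2$ strips of triangles. In each strip, the first and last triangles that meet $A$ are distinct and belong to $\gamma$. Hence $n\ge2D+4$.

Let $[\xi_i^-,\xi_i^+]$ be the range of $\xi_i$ on $A$. Evaluating at a site with $\xi_1=\xi_1^+$ shows that $\sum_i\xi_i^+\le2D$. Similarly, $\sum_i\xi_i^-\ge-2D$. For $r=\lceil2D/3\rceil$ we can thus choose integers $o_i\in[\xi_i^+-r,\xi_i^-+r]$ with sum zero. The ball of radius $r$ about the site $o$ contains $A$, and
$$h+\tfrac12\le\frac{5D+8}{3}\le\frac{5n}{6}.$$

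There are $6j$ sites at distance $j$ from a given site. Summing over the range (2) gives
$$K=12hh'+6\min(h,h')\le\tfrac{25}{3}\,nn' .$$
By (1) and Lemma 3,
$$\Lambda\le\frac{25}{3}{\sum}'\pi(\gamma)\,n^2\le\frac{25}{3}\kappa B\sup_{n>0}\sqrt n\,\theta^n=\frac{25\,\kappa B}{3\sqrt{2e\ln(1/\theta)}} . \tag{6}$$
At $q=0.03$ we have $\kappa<0.824$ and $\ln(1/\theta)>0.0283$. Hence $\Lambda<0.92$. Monotonicity of $\pi(\gamma)$ covers smaller $q$. ∎

### C. Ferromagnet-to-spin-glass transition

Define $q_c$ as the supremum of those $q_0$ for which $\liminf_{L}[\langle M_R^2\rangle]_{\rm av}>0$ on the torus for all $q<q_0$.

**Theorem 3.** *For $q\le0.031$, with probability tending to 1, every ground state has $M_R\ge0.9$. In particular, $q_c\ge0.031$.*

*Proof.* At $q=0.031$ we have $\kappa<0.825$ and $\ln(1/\theta)>0.0125$. Since $|A(\gamma)|\le(D+1)^2\le n^2/4$, the estimate used in (6) gives
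$$\delta\le\frac{\kappa B}{4\sqrt{2e\ln(1/\theta)}}<0.042 .$$
Lemma 1 now gives $M_R\ge1-2\delta-o(1)$. ∎

Because this holds for every ground state, no sampling bias can affect it.

The same bound applies to minimum-weight decoding of the hexagonal color code on the torus. A minimum-weight correction differs from the error by disjoint active circuits. With high probability these have at most $\ell$ terms and so act trivially on the code.

## IV. Three-dimensional Ising spin glass

### A. Model

The terms are now the nearest-neighbor bonds of $\mathbb Z^d$, and the checks are the plaquettes. For $d\ge2$, finite cycles are the edge boundaries of finite sets. The flipped set of a circuit is connected. Here $M_R=|M|$.

We use the $\ell^1$ norm. Let $s_1,\dots,s_d$ be the side lengths of the bounding box of $A(\gamma)$, and let $o$ be its center. Set
$$D=\sum_is_i,\qquad r=D/2,\qquad h=\tfrac32(D+1).$$
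The projection of $A(\gamma)$ along axis $i$ is connected, so it has at least $D-s_i+1$ points. Each point accounts for at least two bonds of $\gamma$. Thus
$$n\ge2(d-1)D+2d. \tag{7}$$

For $d=3$ we compare with a stack of independent planar Ising models, each in its plus state. Let an unsatisfied bond have weight $w<\sqrt2-1$. By the Onsager-Yang formula [17], a spin is down with probability
$$\rho=\frac12\left\{1-\Big[1-\Big(\frac{2w}{1-w^2}\Big)^4\Big]^{1/8}\right\}.$$

### B. Results

**Lemma 4.** *For $d=3$, condition (P), including its torus part, holds with $B=6\rho$ whenever $x<y\le w^{2/3}(1-\rho)^2$.*

*Proof.* Stack the planes perpendicular to axis $j$. Let $G$ be the set of all bonds of $\mathbb Z^3$ that join opposite spins. Independently, choose a uniformly random diagonal in each plaquette.

If a plaquette contains two bonds of $G$, link them. If it contains four, link the two pairs that meet at the ends of the chosen diagonal. The connected classes, again called pieces, are cycles.

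A *bend* of a circuit $\gamma$ at a site $v$ is a plaquette that contains exactly two bonds of $\gamma$, both incident to $v$. Let $W$ consist of

- all endpoints of bonds of $\gamma$;
- the corner opposite to $v$ in each bend at $v$ whose chosen diagonal misses $v$.

Suppose that all spins in $W$ are up, and flip $A(\gamma)$. A plaquette with all four corners in $W$ then contains no bond of $G$ outside $\gamma$. Any other plaquette that meets $\gamma$ is a bend whose two $\gamma$-bonds are linked only to each other. So $\gamma$ is a union of pieces, and by minimality it is one piece.

A site incident to $k_v=1,2,3,4,5$ bonds of $\gamma$ has at most $0,1,3,5,8$ bends, respectively. Its contribution to $\mathbb E|W|$ is at most one plus half this number, which is at most $k_v$. The case $k_v=6$ occurs only for $\gamma=\partial\{v\}$ and contributes 7. Since $\sum_vk_v=2n$, we obtain $\mathbb E|W|\le2n+1$.

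By the GKS and Jensen inequalities, all spins in $W$ are up with probability at least $(1-\rho)^{2n+1}$. The flip multiplies the weight by $w^{n-n_j}$, where $n_j$ counts the bonds of $\gamma$ parallel to axis $j$. After the flip, the inner endpoints of $\gamma$ are down and the outer ones are up.

A directed bond runs from a down spin to an up spin with probability at most $\rho(1-\rho)$, and it belongs to at most one piece. Summing over the six directed bonds that leave a site gives
$${\sum}'\,n\,w^{n-n_j}(1-\rho)^{2n}\le6\rho .$$
Average over $j$ and use $\frac13\sum_jw^{n-n_j}\ge w^{2n/3}$. This proves the bound on the infinite lattice.

For the torus part, let $\mu$ be the measure on all torus cycles with weight $w$ for each in-plane bond and $w'<1$ for each perpendicular bond. For a set of sites $W$, let $E(W)$ be the event that no bond of $G$ joins two sites of $W$. The argument above shows that on $E(W)$ the circuit $\gamma$ is a piece of $G+\gamma$.

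Fix an integer $m$. First consider a nonempty set $W_0$ inside a box of side at most $2m$. By GKS, $\mu(E(W_0))$ can only decrease if we remove all couplings outside a larger cube around this box. What remains is the Ising model in that cube with free boundaries.

As the cube grows, this measure tends to the equal mixture of the plus and minus states. Indeed, every translation-invariant Gibbs state of this ferromagnet is a mixture of these two [18]. By GKS, the probability that $W_0$ is all up in the plus state is at least its value in the stack. The probability that $W_0$ is all down is positive. Hence, for large $L$ and all such $W_0$,
$$\mu(E(W_0))\ge(1-\rho)^{|W_0|}.$$

Now tile the torus by closed boxes with sides between $m$ and $2m$, overlapping on their faces. Averaging over shifts gives a tiling in which the boxes contain at most $(1+1/m)^3|W|$ sites of $W$, counted with multiplicity. Applying GKS across the boxes gives
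$$\mu(E(W))\ge(1-\rho)^{(1+1/m)^3|W|}.$$
Repeating the previous steps, we find for every bond $t$ that
$$\sum_{\gamma\ni t}\big(w^{2/3}w'\big)^n(1-\rho)^{(1+1/m)^3(2n+1)}\le1 .$$
Taking $w'$ close to 1 and $m$ large gives the torus part of (P). ∎

We use two choices of $w$.

| $w$ | $\rho$ | admissible $y$ | admissible $B$ |
|---|---|---|---|
| $1/3$ | $0.02322$ | $0.4586$ | $0.14$ |
| $0.36$ | $0.03795$ | $0.468$ | $0.228$ |

The second row bounds the number of circuits of size $n$ through a bond by $2.14^n$, in place of the standard $3^{n-1}$.

**Theorem 4.** *The conclusions of Theorem 1 hold for the three-dimensional Edwards-Anderson model with $q\le0.045$, for periodic or fixed boundaries.*

*Proof.* As $\gamma'$ is translated, $o-o'$ ranges over a coset of $\mathbb Z^3$ with $j\in\{0,1,2,3\}$ half-integer coordinates. Here $j\equiv D+D'\pmod2$. This coset has $4R^2+2-j$ points of norm $R$, for each $R>0$ with $R\equiv j/2\pmod 1$.

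Assume that $h\ge h'$, and put $a=h+\frac12$ and $a'=h'+\frac12$. The range (2) contains $2h'$ consecutive values of $R$, with mean $a$. Hence
$$K\le2h'\Big(4a^2+\frac{4h'^2+5}{3}\Big)\le8h'\Big(a^2+\frac{a'^2}{3}\Big).$$
We have $(a^2+a'^2/3)^2\le a^2(a^2+a'^2)$ and $h'a\le ha'$. These give the symmetric bound
$$K^2\le64\,ha\,h'a'\,(a^2+a'^2).$$
Combining it with (1), (P) and (7),
$$\Lambda^2\le128\,(\kappa B)^2\,\max_D\Phi_1(D)\,\max_D\Phi_3(D),\qquad \Phi_i(D)=\frac{h\,a^i\,\theta^{4D+6}}{(4D+6)^{3/2}} .$$

Both functions are log-concave. Indeed, the second derivative of $\ln\Phi_i$ is
$$-\frac1{(D+1)^2}-\frac{i}{(D+4/3)^2}+\frac{3/2}{(D+3/2)^2}<0 .$$
A local maximum over the integers is therefore global.

Take $q=0.045$ and $w=1/3$, so that $\kappa<0.838$ and $\theta<0.9041$. At $\theta=0.9041$,
$$\Phi_1(0),\Phi_1(1),\Phi_1(2)\approx0.111,\ 0.121,\ 0.105,$$
$$\Phi_3(4),\Phi_3(5),\Phi_3(6)\approx4.05,\ 4.23,\ 4.13 .$$
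Thus
$$\Lambda^2\le128\,(0.838\times0.14)^2\times0.122\times4.24<0.92 .$$
Monotonicity covers smaller $q$. ∎

**Theorem 5.** *For $d=3$ and $q\le0.058$, with probability tending to 1, every ground state has $|M|\ge0.97$. In particular, $q_c\ge0.058$.*

*Proof.* Take $w=0.36$. At $q=0.058$ we have $x<0.4675<y$ and $\kappa<0.851$. The edge-isoperimetric inequality gives $|A(\gamma)|\le(n/6)^{3/2}$. By (1) and Lemma 4,
$$\delta\le6^{-3/2}\kappa B<0.014 .$$
The claim follows from Lemma 1. ∎

In higher dimensions we use a theorem of Balister and Bollobás [19], which sharpens one of Lebowitz and Mazel [20]. It concerns unions of unit cubes that contain a fixed cube and have a connected boundary of area $n$. Their number is at most $(C_0d)^{2n/d}$, where $C_0$ is an absolute constant. This also bounds the number of translation classes of circuits of size $n$.

**Theorem 6.** *For every sufficiently large fixed $d$, the conclusions of Theorem 1 hold for the $d$-dimensional Edwards-Anderson model with fixed boundaries whenever*
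$$q\le\frac12-\frac32\sqrt{\frac{\ln d}{d}} .$$

*Proof.* Here $x\le e^{-(1-2q)^2/2}\le d^{-9/(2d)}$. Condition (P) therefore holds with $y=d^{-3/d}$ for large $d$.

Consider a coset of $\mathbb Z^d$ with $j$ half-integer coordinates. Each of its points of norm at most $R$ is reached from one of the $2^j$ points of norm $j/2$ in at most $R-j/2$ unit steps. The number of such points is at most $2^j(2d+1)^{R-j/2}\le(2d+1)^R$. Hence $K\le(2d+1)^{h+h'}$.

By (7), $n\ge2d$ and $2h\le3n/(2d-2)$. Therefore
$$\Lambda\le\sum_{n\ge2d}\Big[(C_0d)^{2/d}\,d^{-9/(2d)}\,(2d+1)^{3/(2d-2)}\Big]^n=\sum_{n\ge2d}d^{-[1-o(1)]n/d}=d^{-1+o(1)} .$$
This is less than 1 for large $d$. ∎

## V. Conclusions

In explicit ranges of disorder, the approximately fair heuristic sampling of Ref. [3] can be replaced by exactly fair sampling in polynomial time. For typical samples, the degeneracy and the magnetization moments are then available without statistical error, however many ground states there are. In large dimension the range extends to $q=1/2-o(1)$.

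Comparison with solvable pure models also raises the rigorous lower bounds on $q_c$, by a factor of about three for the three-spin model and about two for the three-dimensional Edwards-Anderson model. Whether exact sampling remains polynomial up to $q_c$ in these two models is open.

## References

[1] A. W. Sandvik, Europhys. Lett. **45**, 745 (1999).

[2] Y. Matsuda, H. Nishimori, and H. G. Katzgraber, New J. Phys. **11**, 073021 (2009).

[3] C. K. Thomas and H. G. Katzgraber, arXiv:1108.1953 (2011).

[4] C. K. Thomas and A. A. Middleton, Phys. Rev. E **80**, 046708 (2009).

[5] J. Liu, T. Chen, T. Che, L. Wang, Y. Deng, and P. Zhang, arXiv:2608.24382 (2026).

[6] F. Barahona, J. Phys. A **15**, 3241 (1982).

[7] C. K. Thomas and H. G. Katzgraber, Phys. Rev. E **83**, 046709 (2011); M. Walters and M. L. Turner, arXiv:2603.04234 (2026).

[8] A. K. Hartmann and F. Ricci-Tersenghi, arXiv:cond-mat/0108307 (2001).

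[9] H. Khoshbakht and M. Weigel, arXiv:1710.01670 (2017).

[10] D. Gibney, J. Huffstutler, and K. Kaka, arXiv:2606.10399 (2026).

[11] I. Dumer, A. A. Kovalev, and L. P. Pryadko, Phys. Rev. Lett. **115**, 050502 (2015).

[12] E. Dennis, A. Kitaev, A. Landahl, and J. Preskill, J. Math. Phys. **43**, 4452 (2002).

[13] D. S. Hochbaum and W. Maass, J. ACM **32**, 130 (1985).

[14] P. Hall, Ann. Probab. **13**, 1250 (1985).

[15] R. J. Baxter and F. Y. Wu, Phys. Rev. Lett. **31**, 1294 (1973); Aust. J. Phys. **27**, 357 (1974).

[16] R. B. Griffiths, J. Math. Phys. **8**, 478 (1967); D. G. Kelly and S. Sherman, J. Math. Phys. **9**, 466 (1968).

[17] C. N. Yang, Phys. Rev. **85**, 808 (1952); G. Benettin, G. Gallavotti, G. Jona-Lasinio, and A. L. Stella, Commun. Math. Phys. **30**, 45 (1973).

[18] A. Raoufi, Ann. Probab. **48**, 760 (2020).

[19] P. N. Balister and B. Bollobás, Commun. Math. Phys. **273**, 305 (2007).

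[20] J. L. Lebowitz and A. E. Mazel, J. Stat. Phys. **90**, 1051 (1998).
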